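# Random subgroups of hyperbolic groups are free and undistorted: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilman, Miasnikov and Osin proved that, with exponentially high probability, $k$ random words in a non-elementary hyperbolic group freely generate a subgroup with an explicit bound on its distortion. We give a short proof that uses only the four-point inequality and non-amenability. It consists of one union bound and an observation about excursions of an integer sequence. It also gives the optimal compression factor $1-\varepsilon$.

## 1. The theorem

Let $G$ be a non-elementary hyperbolic group, generated by an alphabet $A$ with formal inverses, where $q=|A|\ge4$. For a word $w$ over $A$, write $|w|$ for its length and $\|w\|$ for the word-metric length of its image in $G$. Let $W_n$ be the set of all words of length at most $n$, reduced or not. A set of $k$-tuples of words is *exponentially generic* if a uniform element of $W_n^k$ lies outside it with probability exponentially small in $n$.

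Let $V_t$ be the set of words of length $t$ that represent $1$. The *gross cogrowth* is
$$\theta=\lim_{t\to\infty}\frac1{2t}\log_q|V_{2t}|.$$
The limit exists because $|V_{r+t}|\ge|V_r||V_t|$. The words $ss^{-1}$ show that $\theta\ge\frac12$.

Given a tuple $(w_1,\dots,w_k)$, call $w_1^{\pm1},\dots,w_k^{\pm1}$ its *factors*. A *reduced product* is a concatenation $u_1\cdots u_r$ of $r\ge1$ factors in which the symbol $w_i^{e}$ is never followed by the symbol $w_i^{-e}$. No letters are cancelled in forming it.

Let $H\le G$ be the subgroup generated by the tuple. For $h\in H$, let $|h|_H$ be the least value of $\sum\|u_j\|$ over products of factors representing $h$. The *compression factor* of $H$ is $\inf_{h\ne1}\|h\|/|h|_H$. For nontrivial $H$ it is at most $1$, and it is positive exactly when $H$ is undistorted.

The main theorem of Gilman, Miasnikov and Osin [GMO, Theorem 2.1] says that, for all $k\ge1$ and $\varepsilon>0$, the following properties are exponentially generic:

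1. $H$ is free of rank $k$;
2. $H$ has compression factor at least $\frac{1-\theta}{\theta}-\varepsilon$.

We prove it in the following form.

**Theorem.** *Let $k\ge1$, $0<\varepsilon<1$ and $0<c<\frac{1-\theta}{\theta}$. For an exponentially generic set of tuples $(w_1,\dots,w_k)$,*
$$\|u_1\cdots u_r\|\ \ge\ (1-\varepsilon)\sum_{j=1}^r\|u_j\|\qquad\text{for every reduced product,}\tag{1}$$
$$\|w_i\|\ >\ (1-\varepsilon)\,c\,\max_j|w_j|\qquad\text{for every }i.\tag{2}$$

By (1) and (2), no reduced product represents $1$, which gives property 1. By (1), the compression factor is at least $1-\varepsilon$. This gives property 2, because $\frac{1-\theta}{\theta}\le1$. Inequality (2) shows that property 2 also holds if $|h|_H$ is defined with $|u_j|$ in place of $\|u_j\|$.

### Earlier proofs

The proof in [GMO] goes through ten lemmas. It uses thin triangles to bound the Gromov product of two independent random words, and then that of a random word with its inverse. It then applies a local-to-global lemma for chains of points.

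Later proofs cover much more general group actions, and they rest on substantial random walk theory.

- Taylor and Tiozzo [TT] use the same chain lemma, together with the positive drift and shadow decay theorems of Maher and Tiozzo [MT]. Their theorem gives probability tending to $1$, without a rate.
- Aoun and Sert [AS] obtain freeness with an explicit exponential rate, from concentration inequalities for the Busemann cocycle followed by ping-pong.
- Choi [C] obtains freeness and quasi-isometric embedding with an exponential rate, using Gouëzel's pivoting technique.

### What is new

The contribution is the proof, and specifically the use of Lemma 1 below. We apply that lemma directly to a whole reduced product and look only at the lengths of its prefixes in $G$. One short argument about this integer sequence replaces the thin-triangle lemma, the chain lemma and both probabilistic estimates of Gromov products [GMO, Lemmas 3.5, 3.6, 4.1, 4.2].

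The constant $1-\varepsilon$ is a by-product. For the free group of rank two with its standard generators, it replaces approximately $0.116-\varepsilon$. It could also be extracted from the estimates of [GMO] with a sharper chain lemma.

### The two facts we quote

Both are classical, and both are also starting points of [GMO].

**(H) Hyperbolicity.** Put $(x|y)=\frac12(\|x\|+\|y\|-\|x^{-1}y\|)$. There is an integer $\delta\ge0$ such that
$$(x|z)\ge\min\{(x|y),(y|z)\}-\delta\qquad\text{for all }x,y,z\in G.$$
This is Gromov's definition of a hyperbolic group. See [BH, III.H.1.22] for its equivalence with thin triangles.

**(K) Non-amenability.** We have $\theta<1$. Indeed, $G$ contains a non-abelian free group [GH, Chapter 8], while by Kesten's criterion [K], $\theta=1$ only for amenable groups.

Fact (K) is needed only to ensure that a number $c$ as in the Theorem exists. Fix such a $c$. Then $c<1$, and
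$$\gamma:=1-\theta(1+c)>0.$$

## 2. The proof

Put $D=D(n)=1+2\delta\lceil\log_2n\rceil$.

**Lemma 1.** *Let $L$ and $n$ be positive integers with $2L\le n$. Let $z$ be a word, of any length, in which every subword $s$ with $L\le|s|\le2L$ satisfies $\|s\|>D$. If $z$ is a concatenation $pu$ with $|u|\le n$, then*
$$\|z\|\ge\|p\|+\|u\|-L-D.$$

*Proof.* Let $x_t\in G$ be represented by the first $t$ letters of $z$, and put $f(t)=\|x_t\|$. Then $f$ is a sequence of non-negative integers that starts at $0$ and changes by at most $1$ at each step.

*Step 1: bisection.* If $1\le j-i\le2^e$, then
$$(x_i|x_j)\ge\min_{[i,j]}f-\tfrac12-e\delta.$$
For $e=0$ this follows from the definition. The inductive step is (H), applied at an integer midpoint of $[i,j]$. Taking $e=\lceil\log_2n\rceil$ gives
$$\|x_i^{-1}x_j\|\le f(i)+f(j)-2\min_{[i,j]}f+D\qquad(0\le j-i\le n).\tag{3}$$

*Step 2: excursions are short.* Call $[i,j]$ an *excursion*, of length $j-i$, if $f(i)=f(j)=\min_{[i,j]}f$. By (3) and the hypothesis, no excursion has length in $[L,2L]$. We claim that every excursion has length less than $L$.

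Otherwise, take a shortest excursion $[i,j]$ of length at least $L$. Its length exceeds $2L$. If $f$ takes the value $f(i)$ at an interior point, that point splits $[i,j]$ into two excursions, one of length greater than $L$. If it does not, then $[i+1,j-1]$ is an excursion of length at least $2L-1\ge L$. Both cases contradict minimality.

*Step 3: conclusion.* Put $a=|p|$ and $h=\min_{[a,|z|]}f$. Let $i$ be the last time $\le a$, and $j$ the first time $\ge a$, at which $f$ equals $h$. The time $i$ exists because $f(0)\le h\le f(a)$. Then $[i,j]$ is an excursion that climbs from $h$ to $f(a)=\|p\|$ and returns. By Step 2,
$$2(\|p\|-h)\le j-i<L.$$
Now (3), applied to $[a,|z|]$, gives
$$\|u\|\le\|p\|+\|z\|-2h+D\le\|z\|-\|p\|+L+D.\qquad\square$$

**Lemma 2.** *A uniformly random word $s$ of length $t\ge1$ satisfies $\|s\|\le ct$ with probability at most $2q^{-\gamma t}$.*

*Proof.* Letting $j\to\infty$ in $|V_r|^{2j}\le|V_{2jr}|$ shows that $|V_r|\le q^{\theta r}$. Append to each word $s$ with $\|s\|\le ct$ a shortest word for its inverse. This maps these words injectively into the union of the $V_r$ with $t\le r\le(1+c)t$. Since $q^\theta\ge2$, the union has at most $2q^{\theta(1+c)t}=2q^{-\gamma t}q^t$ elements. $\square$

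*Proof of the Theorem.* Choose $(w_1,\dots,w_k)$ uniformly in $W_n^k$. Let $L$ be any integer with
$$D/c\le L\le n/3.\tag{4}$$
A *window* is a subword $s$ of a two-factor reduced product $uv$ that starts in $u$ and satisfies $L\le|s|\le|u|$. Consider the event
$$E_L:\qquad |w_i|>n-L\ \text{ for all }i,\quad\text{and}\quad\|s\|>c|s|\ \text{ for all windows }s.$$

*The event is likely.* Each $w_i$ has length at most $n-L$ with probability $|W_{n-L}|/|W_n|\le q^{-L}$.

Now condition on the lengths of the $w_i$, so that their letters are independent and uniform. There are at most $(2k)^2n^2$ choices for the factors, starting point and length of a window. No window reads the same position of the same $w_i$ twice: either $u$ and $v$ come from different entries of the tuple, or $v$ is the same symbol as $u$, in which case this follows from $|s|\le|u|$. So each window is a uniformly random word of its length. Lemma 2 and the union bound give
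$$\Pr(E_L\text{ fails})\le kq^{-L}+8k^2n^2q^{-\gamma L}.\tag{5}$$

*The event suffices.* Assume $E_L$. Each $w_i$ is a window of $w_iw_i$, so
$$\|w_i\|>c(n-L)\ge2cn/3.\tag{6}$$
All factors are longer than $2L$. Hence, in any reduced product, every subword $s$ with $L\le|s|\le2L$ is a window, and so $\|s\|>cL\ge D$. Since $D\le L$, Lemma 1 gives
$$\|u_1\cdots u_r\|\ge\|u_1\cdots u_{r-1}\|+\|u_r\|-2L\tag{7}$$
for every reduced product.

Finally take $L=\lfloor\varepsilon cn/3\rfloor$. This satisfies (4) for large $n$, and it makes (5) exponentially small. By (6) we have $2L<\varepsilon\|u_r\|$, so (1) follows from (7) by induction on $r$. Inequality (2) follows from (6), because $n-L\ge(1-\varepsilon)n$. $\square$

## 3. Complements

The proof of the main theorem is complete, and nothing in this section is needed for it.

**Other parameters.** Estimates (5)–(7) hold for every $k$ and every $L$ satisfying (4). So the Theorem remains true when $k$ grows with $n$, provided $k\le q^{\beta n}$ for a fixed $\beta<\gamma\varepsilon c/6$. For fixed $k$ and $K$, taking $L=\lceil C\log n\rceil$ with $C$ large gives compression factor $1-O(\log n/n)$ with probability $1-O(n^{-K})$.

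**The membership problem.** The algorithmic companion of the main theorem [GMO, Theorem 2.2] also follows. Write $\ell=\max_i|w_i|$.

**Corollary.** *There is an algorithm with input $(w_1,\dots,w_k)$ and a word $z$ that runs in time $O((k\ell+|z|)^3)$. On an exponentially generic set of tuples, it decides whether $z$ represents an element of $H$ and, if so, expresses that element in the $w_i$. On other tuples it reports failure.*

*Proof.* As in [GMO], we use Shapiro's theorem that geodesic representatives in a fixed hyperbolic group can be computed in linear time (see [EH]). Take $c$ rational and put $M=\lfloor c\ell/6\rfloor$. Report failure unless:

- $\ell\ge1$ and $D(\ell)\le M$;
- $\|w_i\|>2M$ for all $i$;
- $\|s\|>D(\ell)$ for every subword $s$ of a two-factor reduced product with $M\le|s|\le2M$.

This test takes time $O(k^2\ell^3)$. For large $n$, every tuple in $E_L$ with $L=\lfloor cn/9\rfloor$ passes it. Indeed, $2n/3<\ell\le n$, so $D(\ell)\le cL\le M$ and $L\le M$. The second condition follows from (6), and every $s$ in the third condition is then a window. So passing is exponentially generic, by (5).

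For a tuple that passes, Lemma 1 with $(L,n)=(M,\ell)$ gives $\|u_1\cdots u_r\|>\|u_1\cdots u_{r-1}\|$ for every reduced product. Thus every nontrivial element of $H$ is shortened by right multiplication by some factor. As long as some factor $u$ satisfies $\|zu\|<\|z\|$, record $u$ and replace $z$ by a geodesic word for $zu$. This does not affect membership in $H$. The process therefore ends at $1$ exactly when the input lies in $H$, and the recorded factors then express it. There are at most $|z|+1$ rounds, each taking time $O(k(|z|+\ell))$. $\square$

The remaining theorem of [GMO], on the word problem in amenable groups, is independent of these results and is not considered here.

## 4. Sources of the ideas

Lemma 2 and the union bound over subwords follow the ideas of [GMO, Lemmas 3.3 and 3.4]. Step 1 of Lemma 1 is Gromov's bisection argument from the tree approximation lemma [GH, Chapter 2]. Sisto [S] combined such a logarithmic estimate with a union bound over subwords to show that a single random walk tracks a geodesic.

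Step 2 is a version of the familiar device of finding a subtree of intermediate size in a large tree. The closest geometric statement I know is that of Abbott and Zbinden [AZ, Lemma 3.4]: a long cycle in a hyperbolic space has a subpath of intermediate length with close endpoints. They prove it by a longer descent argument, using geodesics and thin triangles.
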